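\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,a4wide,parskip,enumerate}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{exm}[thm]{Example}

\newcommand{\sD}{\mathsf{D}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sk}{\mathsf{k}}
\newcommand{\ka}{\mathcal{A}}
\newcommand{\kb}{\mathcal{B}}
\newcommand{\kl}{\mathcal{L}}
\newcommand{\kS}{\mathcal{S}}
\newcommand{\inv}{^{-1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\proj}{proj}
\newcommand{\tds}{\text{thick-st}(\sD)}
\newcommand{\acs}{\text{Arc}(\Sigma)}
\newcommand{\leqgen}{\leq_{\text{gen}}}
\newcommand{\simgen}{\sim_{\text{gen}}}
\newcommand{\pf}{\textbf{Proof: }}

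\begin{document}
\begin{center}
\textbf{SHORT ARCS, FINITE COVERS AND THICK SUBCATEGORIES\\ FOR GENTLE ALGEBRAS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of Page's classification of the thick subcategories generated by string objects in the derived category of a gentle algebra. The arcs which do not split into shorter ones form a non-crossing set of generators. The string objects generated by a non-crossing set are found by looking at end points in finite covers of the surface.
\end{abstract}

\section{Introduction}

The purpose of this paper is to simplify the proof of a classification of \emph{thick} subcategories, that is, full triangulated subcategories closed under direct summands. Results of this kind first appeared in stable homotopy theory \cite{HS} and commutative algebra \cite{Neeman}. For Dynkin quivers, the work of Ingalls and Thomas \cite{IT} gives an answer in terms of non-crossing partitions, which in type $A$ can be drawn as chords of a disc.

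For the gentle algebras of Assem and Skowro\'nski \cite{AS}, the disc is replaced by a surface. The indecomposable objects of the derived category are the string and band objects of Bekkert and Merklen \cite{BM}. Their morphisms were computed by Arnesen, Laking and Pauksztello \cite{ALP}, and the cones by \c{C}anak\c{c}\i, Pauksztello and Schroll \cite{CPS}. Surface models are due to Haiden, Katzarkov and Kontsevich \cite{HKK}, Lekili and Polishchuk \cite{LP}, and Opper, Plamondon and Schroll \cite{OPS}. We work with the last of these.

The closest earlier work is that of Broomhead and Page. Broomhead \cite{Broomhead} described the thick subcategories of discrete derived categories by non-crossing arcs on a cylinder and the subgroupoids of the fundamental groupoid that they generate. Page \cite{Page} extended this to subcategories generated by string objects over any gentle algebra of finite global dimension. His proof removes crossings by successive inductions and then moves all the arcs to one base point. It ends with a case analysis of the regions around that point, using unbounded complexes attached to closed curves which cannot be graded. We start from the same geometric model, but need none of these steps and assume no result of \cite{Page}.

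Sections 2 and 3 contain the definitions and three standard lemmas. In Section 4 we measure arcs with a hyperbolic metric. Given a thick subcategory, we keep those of its arcs which are not concatenations of two shorter ones. The triangle inequality shows that they do not cross, and this gives the first half of the classification.

\begin{thm}
(Theorem~\ref{gen}) Every thick subcategory generated by string objects is generated by a finite arc-collection.
\end{thm}

The second half, in Section 5, says which string objects an arc-collection generates.

\begin{thm}
(Theorem~\ref{member}) The object of an arc $\gamma$ lies in the thick subcategory generated by an arc-collection $\ka$ if and only if $\gamma$ is homotopic to a concatenation of arcs of $\ka$ and their inverses.
\end{thm}

It is easy to see that the two end points of such an arc must lie on the same component of $\ka$. This remains true in every finite cover of the surface, and Marshall Hall's theorem on subgroups of free groups turns that observation into the full statement. Together the two halves give the main theorem of Page \cite[Theorem 1.6]{Page}. Here $\acs$ is the set of connected arc-collections, and $\tds$ is the poset of Ext-connected thick subcategories generated by finitely many string objects.

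\begin{thm}
(Theorem~\ref{main}) The posets $\acs/\simgen$ and $\tds$ are isomorphic.
\end{thm}

\begin{remark}
The proof also classifies the thick subcategories generated by arbitrary sets of string objects, Ext-connected or not. It applies to perfect complexes over gentle algebras of any global dimension.
\end{remark}

The tools are borrowed. The surgery at a crossing in Lemma~\ref{noncross} is the one used in \cite{Page}, and shortening a curve by rounding a corner is a classical argument (see \cite{FHS}). Lemmas~\ref{orth}, \ref{concat} and \ref{conn} have counterparts in \cite{Page}. The functor in Lemma~\ref{cover} is a pull-up functor of covering theory \cite{BG}, and the use of finite covers to detect membership of a subgroup comes from Hall \cite{Hall}, Scott \cite{Scott} and Stallings \cite{Stallings}. Our contribution is the choice of generators in Section 4 and the reduction to end points in Section 5.

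\section{Background}

\subsection{The derived category of a gentle algebra}

Let $\Lambda$ be a connected finite-dimensional gentle algebra over an algebraically closed field $\sk$, and let $\sD=\sK^b(\proj\Lambda)$. If $\Lambda$ has finite global dimension, as in \cite{Page}, then $\sD\simeq\sD^b(\operatorname{mod}\Lambda)$. The category $\sD$ is Krull--Schmidt. We write $\thick(\kS)$ for the smallest thick subcategory containing a set of objects $\kS$, and put $\Hom^*(X,Y)=\bigoplus_n\Hom_\sD(X,Y[n])$.

\begin{defn}
Objects $X$ and $Y$ are \emph{orthogonal} if $\Hom^*(X,Y)=0=\Hom^*(Y,X)$. A thick subcategory is \emph{Ext-connected} if any two of its indecomposable objects are joined by a finite sequence of its indecomposable objects in which no two consecutive terms are orthogonal.
\end{defn}

\subsection{The geometric model}

The model of $\Lambda$ \cite[Section 1]{OPS} consists of a compact connected oriented surface $\Sigma$, a non-empty finite set $M\subset\partial\Sigma$ of \emph{marked points}, and a finite set $\kl$ of disjoint curves called \emph{laminates}. The laminates cut $\Sigma$ into discs $\Delta_m$, one for each $m\in M$, and $m$ is the only marked point of $\Delta_m$. Each laminate has two \emph{sides}, and $\ell(a)$ denotes the laminate with side $a$. The sides facing $\Delta_m$ are linearly ordered by travelling round $\partial\Delta_m$ from $m$.

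There is one indecomposable projective module $P_\ell$ for each $\ell\in\kl$. The morphisms between these modules have a basis consisting of the identities and one map
\[u_{ab}:P_{\ell(a)}\rightarrow P_{\ell(b)}\]
for each pair of sides $a<b$ facing the same disc. They satisfy
\begin{equation}\label{rule}
u_{bc}u_{ab}=u_{ac},\qquad u_{cd}u_{ab}=0\quad\text{if } b\neq c.
\end{equation}
Conversely, for any triple $(\Sigma,M,\kl)$ of this kind, these rules define a gentle algebra which has the triple as its model (see also \cite{PPP}).

Homotopies of paths will always fix end points. An \emph{arc} is a path between marked points which is not null-homotopic and otherwise avoids $\partial\Sigma$. Draw an arc $\gamma$ so that it crosses the laminates as few times as possible. The crossings divide it into two \emph{end segments} and some \emph{inner segments}, each of the latter joining two sides $a<b$ of one disc. The complex $X_\gamma$ has a summand $P_\ell$ for each crossing of $\gamma$ with a laminate $\ell$, and its differential has a component $u_{ab}$ for each inner segment. This defines $X_\gamma$ up to shift, and it depends only on $\gamma$ up to homotopy and inversion. The complexes $X_\gamma$ are indecomposable, and their shifts are the \emph{string objects} \cite[Theorem 2.12]{OPS}.

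An \emph{internal intersection point} of arcs $\alpha$ and $\beta$ is a point $\alpha(s)=\beta(t)$ with $0<s,t<1$, where $s\ne t$ if $\alpha=\beta$. Morphisms are given by intersections, and their cones by resolving those intersections. We use this in the following form.

\begin{thm}\label{model}
\cite[Theorems 3.3 and 4.1]{OPS} Let $\alpha$ and $\beta$ be arcs in minimal position, possibly equal.
\begin{enumerate}[i)]
\item If $\alpha$ and $\beta$ are disjoint, then $X_\alpha$ and $X_\beta$ are orthogonal. If they share an end point, then $X_\alpha$ and $X_\beta$ are not orthogonal.
\item If $\alpha(1)=\beta(0)$ and $\alpha\beta$ is not null-homotopic, then $X_{\alpha\beta}$ is the cone of a morphism between shifts of $X_\alpha$ and $X_\beta$.
\item Suppose that $\alpha=\alpha_1\alpha_2$ and $\beta=\beta_1\beta_2$ cross at the internal intersection point $\alpha_1(1)=\beta_1(1)$. Then the object of each of the paths $\alpha_1\beta_2$, $\beta_1\alpha_2$, $\beta_1\alpha_1\inv$, $\alpha_2\inv\beta_2$ is a direct summand of the cone of a morphism between shifts of $X_\alpha$ and $X_\beta$.
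\end{enumerate}
\end{thm}

\subsection{Arc-collections}

For a set of arcs $\ka$, put $\thick(\ka)=\thick(X_\alpha\mid\alpha\in\ka)$. A path is \emph{$\ka$-generated} if it is homotopic to a (possibly empty) concatenation of arcs of $\ka$ and their inverses.

\begin{defn}
An \emph{arc-collection} is a finite set of arcs with no internal intersection points, self-intersections included. For arc-collections $\ka$ and $\kb$ we write $\ka\leqgen\kb$ if every arc of $\ka$ is $\kb$-generated, and $\ka\simgen\kb$ if also $\kb\leqgen\ka$.
\end{defn}

The arcs of an arc-collection are the edges of a finite graph in $\Sigma$ whose vertices are their end points. The words \emph{component} and \emph{connected} refer to this graph. We count the empty collection as connected and the zero subcategory as Ext-connected.

\section{Preliminaries}

\subsection{Morphisms between thick subcategories}

\begin{lem}\label{orth}
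Let $\ka_1,\dots,\ka_r$ be the components of an arc-collection $\ka$. Then the subcategories $\thick(\ka_i)$ are pairwise orthogonal, and every indecomposable object of $\thick(\ka)$ lies in one of them.
\end{lem}

\pf The objects orthogonal to a given object form a thick subcategory. So the first claim follows from Theorem~\ref{model}(i). Consider the direct sums $Y_1\oplus\dots\oplus Y_r$ with $Y_i\in\thick(\ka_i)$. Morphisms between them are diagonal, so they are closed under cones. They are also closed under shifts and, by the Krull--Schmidt property, under direct summands. Hence they make up $\thick(\ka)$. \qed

\subsection{Concatenations of arcs}

\begin{lem}\label{concat}
Let $\ka$ be a set of arcs. If an arc $\gamma$ is $\ka$-generated, then $X_\gamma\in\thick(\ka)$.
\end{lem}

\pf Write $\gamma\simeq\delta\alpha$, where $\alpha$ or $\alpha\inv$ is in $\ka$ and $\delta$ has fewer factors. If $\delta$ is null-homotopic, then $\gamma\simeq\alpha$. Otherwise $X_\delta\in\thick(\ka)$ by induction, and Theorem~\ref{model}(ii) applies. \qed

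\subsection{Subgroups of free groups}

The next lemma is Hall's theorem \cite{Hall}. We include its proof, following Stallings \cite{Stallings}.

\begin{lem}\label{hall}
A finitely generated subgroup $H$ of a free group $F$ is the intersection of the subgroups of finite index which contain it.
\end{lem}

\pf Let $g\in F\smallsetminus H$. Write $g$ and finitely many generators of $H$ as words in a basis of $F$. Let $\Omega$ be the finite set of cosets $Hw$, where $w$ is an initial subword (possibly empty or full) of one of these words. Right multiplication by a basis element is a partially defined injection from $\Omega$ to itself, and we extend it to a permutation. This gives an action of $F$ on $\Omega$ in which each of the chosen words $w$ sends $H$ to $Hw$. The stabiliser of the point $H\in\Omega$ has finite index and contains $H$, but not $g$. \qed

\section{Thick subcategories generated by string objects}

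\subsection{Irreducible arcs}

Give $\Sigma$ a hyperbolic metric with strictly convex boundary. For instance, take the closed $1$-neighbourhood of the convex core in a complete hyperbolic surface with funnel ends, or a round disc if $\Sigma$ is a disc. Each arc $\gamma$ is then homotopic to a unique geodesic arc, which is the shortest path in its class, and we write $|\gamma|$ for the length of that geodesic. Only finitely many geodesic arcs have length below a given bound. Geodesic arcs form no bigons, so they are in minimal position. (Multiple points can be removed by a small perturbation, which does not change the homotopy classes in Theorem~\ref{model}(iii).)

\begin{defn}
Let $\sT$ be a thick subcategory. A \emph{$\sT$-arc} is a geodesic arc $\gamma$ with $X_\gamma\in\sT$. It is \emph{irreducible} if it is not homotopic to a concatenation of two strictly shorter $\sT$-arcs. Let $\ka_\sT$ be the set of irreducible $\sT$-arcs, each taken with one orientation.
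\end{defn}

\begin{lem}\label{noncross}
The set $\ka_\sT$ is an arc-collection.
\end{lem}

\pf Suppose that $\alpha,\beta\in\ka_\sT$, possibly equal, have an internal intersection point $x$. A geodesic arc is determined by its tangent line at any one point, so the two branches at $x$ are transverse. Split the arcs at $x$ as $\alpha=\alpha_1\alpha_2$ and $\beta=\beta_1\beta_2$. After interchanging or reversing them, we may assume that $\alpha_1$ is a shortest of the four pieces. Now
\[\beta\simeq(\beta_1\alpha_1\inv)(\alpha_1\beta_2).\]
Both factors have a corner at $x$, so they can be shortened:
\[|\beta_1\alpha_1\inv|<|\beta_1|+|\alpha_1|\leq|\beta|,\qquad |\alpha_1\beta_2|<|\alpha_1|+|\beta_2|\leq|\beta|.\]
In particular neither factor is homotopic to $\beta$, so neither is null-homotopic. Both are homotopic to $\sT$-arcs by Theorem~\ref{model}(iii). This contradicts the irreducibility of $\beta$.

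Finiteness is the usual Euler characteristic count. Cutting $\Sigma$ along $n$ arcs of $\ka_\sT$ raises the Euler characteristic by $n$, so at least $n+\chi(\Sigma)$ of the pieces are discs. At most $|M|$ of these discs contain a segment of $\partial\Sigma$. The others are geodesic polygons, with at least three edges each. Thus $n+\chi(\Sigma)\leq|M|+2n/3$, which bounds $n$. \qed

\begin{thm}\label{gen}
If a thick subcategory $\sT$ is generated by string objects, then $\sT=\thick(\ka_\sT)$.
\end{thm}

\pf By induction on length, every $\sT$-arc is $\ka_\sT$-generated. So $\thick(\ka_\sT)$ contains every string object of $\sT$ by Lemma~\ref{concat}. The reverse inclusion holds by definition. \qed

\subsection{Ext-connected thick subcategories}

\begin{lem}\label{conn}
An arc-collection $\ka$ is connected if and only if $\thick(\ka)$ is Ext-connected.
\end{lem}

\pf Let $\ka$ be connected. By Theorem~\ref{model}(i), any two of the objects $X_\alpha$ with $\alpha\in\ka$ are joined by a sequence of the required kind. An indecomposable $Y\in\thick(\ka)$ cannot be orthogonal to all of them, as it would then be orthogonal to itself. So $\thick(\ka)$ is Ext-connected. If $\ka$ is not connected, then by Lemma~\ref{orth} no such sequence joins the objects of two arcs in different components. \qed

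The following consequence is not used in the proof of the main theorem. It recovers \cite[Theorem 1.1]{Page}, and keeps Page's idea of trading a band for two strings.

\begin{cor}
An Ext-connected thick subcategory $\sT$ which contains a string object lies in $\tds$.
\end{cor}

\pf Let $\sT_0\subseteq\sT$ be generated by the string objects of $\sT$. Suppose that a band object $B\in\sT$ is not orthogonal to $\sT_0$, and hence not orthogonal to some $X_\gamma\in\sT$. The band objects with a given band and scalar form a homogeneous tube \cite[Section 5]{ALP}. The triangles $B_n\to B_{n-1}\oplus B_{n+1}\to B_n\to B_n[1]$ of this tube, where $B_0=0$, show that they all generate the same thick subcategory. So we may take $B$ to be one-dimensional. By \cite[Theorems 3.3 and 4.1]{OPS}, its closed curve crosses $\gamma$, and the crossing gives a morphism between shifts of $X_\gamma$ and $B$ whose cone is a string object. Thus $B\in\sT_0$.

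Every indecomposable object of $\sT$ therefore lies in $\sT_0$ or is orthogonal to it. Ext-connectedness gives $\sT=\sT_0$, and Theorem~\ref{gen} gives finitely many generators. \qed

\section{Thick subcategories corresponding to arc-collections}

\subsection{End points}

\begin{lem}\label{ends}
Let $\ka$ be an arc-collection. If $X_\gamma\in\thick(\ka)$, then the two end points of $\gamma$ lie on the same component of $\ka$.
\end{lem}

\pf For $m\in M$ we define a linear functor $\Phi_m$ from $\proj\Lambda$ to vector spaces. Let $\Phi_m(P_\ell)$ have as basis the sides of $\ell$ which face $\Delta_m$. Let $\Phi_m(u_{ab})$ send $a$ to $b$ if these sides face $\Delta_m$, and kill every other basis vector. This respects (\ref{rule}), and applying it termwise gives a triangle functor on $\sD$.

For any arc $\alpha$, the complex $\Phi_m(X_\alpha)$ is a direct sum indexed by the segments of $\alpha$ in $\Delta_m$. An inner segment contributes the acyclic complex $\sk\xrightarrow{1}\sk$, and an end segment contributes a single copy of $\sk$. So $\Phi_m(X_\alpha)$ is acyclic exactly when $m$ is not an end point of $\alpha$.

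By Lemma~\ref{orth}, $X_\gamma\in\thick(\ka_i)$ for some component $\ka_i$. If $m$ does not lie on $\ka_i$, then $\Phi_m$ takes the generators of $\thick(\ka_i)$ to acyclic complexes, and hence does the same to $X_\gamma$. So $m$ is not an end point of $\gamma$. \qed

\subsection{$\ka$-generated objects}

Let $p:\Sigma'\to\Sigma$ be a finite connected cover. Each disc $\Delta_m$ lifts homeomorphically, so $(\Sigma',p\inv M,p\inv\kl)$ is the model of a gentle algebra $\Lambda'$. Put $\sD'=\sK^b(\proj\Lambda')$.

\begin{lem}\label{cover}
There is a triangle functor $p^*:\sD\to\sD'$ such that, for each arc $\gamma$, the object $p^*X_\gamma$ is the direct sum over the lifts $\gamma'$ of $\gamma$ of shifts of the $X_{\gamma'}$.
\end{lem}

\pf Send $P_\ell$ to the direct sum of the $P_{\ell'}$ over the lifts $\ell'$ of $\ell$. Send $u_{ab}$ to the sum of its lifts $u_{a'b'}$, one for each disc above the disc that $a$ and $b$ face. This respects (\ref{rule}), so it defines a linear functor $\proj\Lambda\to\proj\Lambda'$, which we apply termwise. The complex $p^*X_\gamma$ has a summand for each lift of a crossing of $\gamma$ with a laminate, and a component of the differential for each lift of an inner segment. Grouping these according to the lift of $\gamma$ they belong to gives the decomposition. \qed

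\begin{thm}\label{member}
Let $\ka$ be an arc-collection and $\gamma$ an arc. Then $X_\gamma\in\thick(\ka)$ if and only if $\gamma$ is $\ka$-generated.
\end{thm}

\pf ($\impliedby$) This is Lemma~\ref{concat}.

($\implies$) Put $v=\gamma(0)$. By Lemma~\ref{ends}, there is an $\ka$-generated path $\delta$ from $\gamma(1)$ to $v$. The group $\pi_1(\Sigma,v)$ is free, since $\Sigma$ has non-empty boundary. Let $H$ be its subgroup of $\ka$-generated loops. It is the image of the fundamental group of a finite graph, so it is finitely generated.

Let $K$ be any subgroup of finite index containing $H$, and let $p:(\Sigma',v')\to(\Sigma,v)$ be the corresponding cover. The lifts of the arcs of $\ka$ form an arc-collection $\ka'$, since an internal intersection point in $\Sigma'$ would project to one in $\Sigma$. By Lemma~\ref{cover}, $p^*$ maps $\thick(\ka)$ into $\thick(\ka')$. Hence $X_{\gamma'}\in\thick(\ka')$, where $\gamma'$ is the lift of $\gamma$ starting at $v'$.

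Lemma~\ref{ends}, applied in $\Sigma'$, gives an $\ka'$-generated path from $\gamma'(1)$ to $v'$. Its projection $\varepsilon$ is $\ka$-generated, so $\varepsilon\inv\delta\in H$. The loop $\gamma\varepsilon$ lifts to a loop at $v'$, so $\gamma\varepsilon\in K$. Therefore
\[\gamma\delta\simeq(\gamma\varepsilon)(\varepsilon\inv\delta)\in K.\]
As $K$ was arbitrary, Lemma~\ref{hall} gives $\gamma\delta\in H$. So $\gamma\simeq(\gamma\delta)\delta\inv$ is $\ka$-generated. \qed

\subsection{Partial order on $\tds$}

\begin{thm}\label{main}
The assignment $\ka\mapsto\thick(\ka)$ induces an isomorphism from the poset of all arc-collections modulo $\simgen$, ordered by $\leqgen$, to the poset of thick subcategories generated by string objects, ordered by inclusion. It restricts to an isomorphism of posets
\[\acs/\simgen\ \xrightarrow{\ \cong\ }\ \tds.\]
\end{thm}

\pf By Theorem~\ref{member}, $\ka\leqgen\kb$ if and only if $\thick(\ka)\subseteq\thick(\kb)$. So $\leqgen$ induces a partial order on the equivalence classes, and the map on classes is well defined, injective, and preserves and reflects the order. It is surjective by Lemma~\ref{noncross} and Theorem~\ref{gen}. Finally, $\thick(\ka)$ is always generated by finitely many string objects, so by Lemma~\ref{conn} it lies in $\tds$ exactly when $\ka$ is connected. \qed

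\section{Examples}

\begin{exm}
Let $\Lambda$ be a path algebra of type $A_3$. Then $\Sigma$ is a disc with four marked points, which we place at the corners of a regular quadrilateral. The irreducible $\sD$-arcs are its four edges. By Theorem~\ref{model}(iii) the two diagonals also generate $\sD$, although no edge is a concatenation of diagonals. So Theorem~\ref{member} fails for sets of arcs which cross.
\end{exm}

\begin{exm}
Let $\Lambda$ be the Kronecker algebra. Then $\Sigma$ is an annulus with one marked point on each boundary component. The two indecomposable projective modules correspond to arcs $\alpha$ and $\beta$ joining these points, with $\beta\alpha\inv$ generating the fundamental group. Since the arcs have the same end points, Lemma~\ref{ends} applied in $\Sigma$ does not exclude $X_\beta$ from $\thick(X_\alpha)$. In the connected double cover, the two lifts of $\alpha$ are disjoint and each lift of $\beta$ runs from one to the other. There the lemma does exclude it.
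\end{exm}

\begin{thebibliography}{99}
\small
\bibitem{ALP} K. K. Arnesen, R. Laking, D. Pauksztello: \emph{Morphisms between indecomposable complexes in the bounded derived category of a gentle algebra}, J. Algebra 467 (2016), 1--46.
\bibitem{AS} I. Assem, A. Skowro\'nski: \emph{Iterated tilted algebras of type $\tilde{A}_n$}, Math. Z. 195 (1987), 269--290.
\bibitem{BM} V. Bekkert, H. A. Merklen: \emph{Indecomposables in derived categories of gentle algebras}, Algebr. Represent. Theory 6 (2003), 285--302.
\bibitem{BG} K. Bongartz, P. Gabriel: \emph{Covering spaces in representation-theory}, Invent. Math. 65 (1982), 331--378.
\bibitem{Broomhead} N. Broomhead: \emph{Thick subcategories of discrete derived categories}, Adv. Math. 336 (2018), 242--298.
\bibitem{CPS} \.{I}. \c{C}anak\c{c}\i, D. Pauksztello, S. Schroll: \emph{Mapping cones in the bounded derived category of a gentle algebra}, J. Algebra 530 (2019), 163--194.
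\bibitem{FHS} M. Freedman, J. Hass, P. Scott: \emph{Closed geodesics on surfaces}, Bull. London Math. Soc. 14 (1982), 385--391.
\bibitem{HKK} F. Haiden, L. Katzarkov, M. Kontsevich: \emph{Flat surfaces and stability structures}, Publ. Math. IH\'ES 126 (2017), 247--318.
\bibitem{Hall} M. Hall, Jr.: \emph{Coset representations in free groups}, Trans. Amer. Math. Soc. 67 (1949), 421--432.
\bibitem{HS} M. J. Hopkins, J. H. Smith: \emph{Nilpotence and stable homotopy theory II}, Ann. of Math. 148 (1998), 1--49.
\bibitem{IT} C. Ingalls, H. Thomas: \emph{Noncrossing partitions and representations of quivers}, Compos. Math. 145 (2009), 1533--1562.
\bibitem{LP} Y. Lekili, A. Polishchuk: \emph{Derived equivalences of gentle algebras via Fukaya categories}, Math. Ann. 376 (2020), 187--225.
\bibitem{Neeman} A. Neeman: \emph{The chromatic tower for $D(R)$}, Topology 31 (1992), 519--532.
\bibitem{OPS} S. Opper, P.-G. Plamondon, S. Schroll: \emph{A geometric model for the derived category of gentle algebras}, arXiv:1801.09659 (results numbered as in \cite{Page}).
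\bibitem{Page} C. T. Page: \emph{Thick subcategories of derived categories of gentle algebras}, arXiv:2502.12023.
\bibitem{PPP} Y. Palu, V. Pilaud, P.-G. Plamondon: \emph{Non-kissing and non-crossing complexes for locally gentle algebras}, J. Comb. Algebra 3 (2019), 401--438.
\bibitem{Scott} P. Scott: \emph{Subgroups of surface groups are almost geometric}, J. London Math. Soc. (2) 17 (1978), 555--565.
\bibitem{Stallings} J. R. Stallings: \emph{Topology of finite graphs}, Invent. Math. 71 (1983), 551--565.
\end{thebibliography}

\end{document}
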